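\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\begin{center}
{\large GAUSS-BONNET TYPE IDENTITIES\\ IN METRIC-AFFINE SPACES WITH SHEAR}
\vskip 1cm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\small
All linear Lorentz-invariant constraints on torsion and nonmetricity that
admit a Gauss-Bonnet type identity, with an arbitrary smooth function of the
curvature as the integrand, are determined in every even dimension $n\ge4$.
For $n\ge6$ the Weyl-Cartan space is the only maximal case. For $n=4$ there is
exactly one more family, in which the shear does not vanish, and its identity
is given explicitly.}
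\end{abstract}

\section{Introduction}
A gravitational Lagrangian quadratic in the curvature matters only up to those
combinations of its terms that drop out of the field equations. For each
post-Riemannian geometry one therefore needs to know whether an identity of the
Gauss-Bonnet type is available. In a Riemann space the identity is due to
Bach$^{1}$ and Lanczos$^{2}$ and, in any even dimension, to Chern.$^{3}$ It
persists in a Riemann-Cartan space,$^{4-6}$ and Babourova and Frolov$^{7}$
proved it in a 4-dimensional Weyl-Cartan space. Janssen and
Jim\'enez-Cano$^{8}$ studied the same (Lovelock) integrand in all even
dimensions. They showed that it is not a total derivative for a general
connection, the obstruction being the traceless part of the nonmetricity, the
shear. Iosifidis$^{9}$ asked whether some geometry beyond the Weyl-Cartan one
retains the identity, and found one within the homogeneous isotropic ansatz.
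A total derivative can always be restored by adding terms that contain the
nonmetricity explicitly,$^{10}$ but the result is then no longer a relation
between curvature invariants.

The Lovelock integrand is only one of many functions of the curvature with the
same Riemannian limit. Others have been studied for a vector
distortion$^{11}$ and by means of principal symbols.$^{12}$ To our knowledge it
has remained open whether any of them gives an identity in the presence of
shear. We shall settle this for all linear Lorentz-invariant constraints, all
even dimensions $n\ge4$ and all smooth functions of the curvature. For $n\ge6$
no such function exists. For $n=4$ a new identity holds when a vector shear is
tied to the axial torsion, although the Lovelock integrand fails there, and
this is the only exception.

\section{Preliminaries to the variational analysis}
Let $\cM$ be an oriented manifold of dimension $n=2m\ge4$ with a Lorentzian
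metric $g$ and a linear connection. In an orthonormal coframe $e^a$ we write
\begin{equation}
\omega^{ab}=\mathring\omega^{ab}+N^{ab}\,,\qquad
N^{ab}=N^{ab}{}_c\,e^c=K^{ab}+q^{ab}+w\,g^{ab}\,.
\end{equation}
A ring marks Levi-Civita quantities, and $\nabla$, $D$ are the Levi-Civita
covariant derivative and exterior covariant derivative. The form $K^{ab}$ is
antisymmetric, and the shear $q^{ab}$ is symmetric and traceless. The distortion
$N$ is linearly equivalent to the pair formed by the torsion
$N^a{}_b\wedge e^b$ and the nonmetricity $2N^{(ab)}$.$^{13}$ The curvature
$\cR$ is given by
\begin{equation}
R^{ab}=\tfrac12R^{ab}{}_{cd}\,e^c\wedge e^d
=\mathring R^{ab}+DN^{ab}+(N\wedge N)^{ab}\,,\qquad
R^{[ab]}=\Omega^{ab}+(q\wedge q)^{ab}\,, \label{curv}
\end{equation}
where $\Omega$ is the curvature of the metric connection $\mathring\omega+K$.
We put $r_{ac}=R_{[ab]c}{}^{b}$ and $R=r^a{}_a$. The Lovelock scalar $L_0$ and
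the Euler scalar $E$ are defined by
\begin{equation}
L_0(\cR)\,\vol=\varepsilon_{a_1\dots a_n}R^{a_1a_2}\wedge\dots\wedge
R^{a_{n-1}a_n}=:\varepsilon\,\cR^m\,,\qquad E=L_0(\mathring\cR)\,,
\end{equation}
with $\vol=\varepsilon_{a_1\dots a_n}e^{a_1}\wedge\dots\wedge e^{a_n}/n!$. For
$n=4$ one has $L_0=R^2-4r_{ab}r^{ba}+R_{abcd}R^{cdab}$, the integrand of
Ref.~7. If $\Omega_t$ is the curvature of $\mathring\omega+tK$, the Bianchi
identity gives Chern's transgression formula,$^{3}$
\begin{equation}
\bigl(L_0(\Omega)-E\bigr)\vol
=d\Bigl(m\int_0^1\varepsilon\,K\wedge\Omega_t^{\,m-1}\,dt\Bigr)\,,
\label{chern}
\end{equation}
which holds in any signature and also for complex $K$.

By a {\em class} we mean a linear space $\cN$ of tensors $N_{abc}$ invariant
under the connected Lorentz group. A connection belongs to the class if its
distortion lies in $\cN$ at every point. A {\em Gauss-Bonnet Lagrangian} of
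$\cN$ is a smooth function $L(\cR)$ of the components $R_{abcd}$, invariant
under the same group, such that
\begin{itemize}
\item[(i)] $L=L_0$ on the curvature tensors with the Riemannian symmetries;
\item[(ii)] for every metric and every connection of the class,
$\int L\,\vol$ is stationary under compactly supported variations of $N$
within $\cN$.
\end{itemize}
The Weyl-Cartan class $\cY$ is defined by $q=0$. For $n=4$ and a real constant
$\lambda$, let $\cY^\lambda$ be the class
\begin{equation}
N^{ab}=Wg^{ab}+(B^ae^b-B^be^a)+(A^ae^b+A^be^a)
+\lambda\,\varepsilon^{ab}{}_{cd}\,e^cA^d\,, \label{Yl}
\end{equation}
with arbitrary 1-forms $A=A_ae^a$, $B=B_ae^a$ and $W$. Here the Weyl vector, the
torsion trace and the shear vector $A$ are free, and the axial torsion is a
fixed multiple of $A$. For $n=4$ we shall also need the tensor
$S_{abcd}=R_{(ab)cd}-\frac14g_{ab}R^e{}_{ecd}$ and the contractions
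\begin{equation}
\rho_{ac}=S_{abc}{}^{b}\,,\qquad
\tau_{ae}=\tfrac14\bigl(\varepsilon_e{}^{bcd}S_{abcd}
+\varepsilon_a{}^{bcd}S_{ebcd}\bigr)\,,\qquad
\Pi=\varepsilon^{abcd}R_{abcd}\,.
\end{equation}
These three contractions vanish on Riemannian curvature tensors.

Let us bring (i) and (ii) to a convenient form. The rescaling $e^a\to e^a/t$ at
fixed $\omega^a{}_b$ preserves the class and multiplies $R_{abcd}$ by $t^2$.
Expanding in $t$, we see that the Taylor term of $L$ of degree $m$ at $\cR=0$
satisfies (i) and (ii) by itself. So we may take $L$ to be a homogeneous
polynomial of degree $m$. Its Euler-Lagrange expression with respect to $N$ is
then a polynomial in $(\det e)^{-1}$ and the jets of $e^a$ and $N_{abc}$. It
vanishes on real jets, hence on complex ones, and in particular for imaginary
$e^0$, that is, for a positive definite metric.

Accordingly, let $\cN$ now be an $SO(n,\mathbb C)$-module of complex tensors
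$N_{abc}$ and $L$ an invariant homogeneous polynomial of degree $m$ obeying (i).
We call the pair $(\cN,L)$ {\em admissible} if, on every closed oriented
Riemannian manifold, $\int L\,\vol$ is the same for all complex fields $N$ with
values in $\cN$. We have shown that a class with a Gauss-Bonnet Lagrangian
yields an admissible pair after complexification.

For an admissible pair put $C=L-L_0$. It vanishes on Riemannian curvature
tensors, so that
\[
C(\mathring\cR+X)=C'(X)+C''(X)+O(X^3)\,,
\]
with $C'$ linear and $C''$ quadratic in $X$. Replace $N$ by $tN$ and use
(\ref{curv}) and (\ref{chern}). The terms of order $t$ and $t^2$ give
\begin{gather}
\int C'(DN)\,\vol=0\,, \label{first}\\
\int\Bigl\{m\,\varepsilon\,\mathring\cR^{m-1}\wedge(q\wedge q)
+\bigl[C'(N\wedge N)+C''(DN)\bigr]\vol\Bigr\}=0\,. \label{second}
\end{gather}
Substituting $N\cos t\varphi$ in (\ref{second}), with $N$ of small support and
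$t\to\infty$, we find that the symbol of $C''(DN)$ vanishes:
\begin{equation}
C''(\xi\wedge N)=0\quad\mbox{for all covectors $\xi$ and all }N\in\cN\,.
\label{symb}
\end{equation}

Finally we recall$^{13,14}$ that the tensors $N_{abc}$ form the module
$3V\oplus2H\oplus S_3\oplus\Lambda^3$, and the shear tensors form the module
$V\oplus H\oplus S_3$. Here $V$ is the vector module, $S_3$ consists of the
totally symmetric traceless tensors, and $H$ consists of the traceless tensors
$h_{abc}=-h_{bac}$ with $h_{[abc]}=0$. For $n\ge6$ the modules $V$, $H$, $S_3$
are irreducible and inequivalent, and none of them occurs in $\Lambda^3$. For
$n=4$ one has $\Lambda^3\cong V$ and $H=H_+\oplus H_-$, with spins
$(\frac32,\frac12)$ and $(\frac12,\frac32)$. The invariant curvature tensors
form a space $\cJ$ spanned by $e^a\wedge e^b$ and, for $n=4$ only, by
$\varepsilon^{ab}{}_{cd}\,e^c\wedge e^d$.

\section{The Gauss-Bonnet type Theorem \newline in spaces with shear}
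The classes with a Gauss-Bonnet type identity can be listed completely.

\medskip
{\em Theorem}: Let $n\ge4$ be even. A class $\cN$ has a Gauss-Bonnet Lagrangian
if and only if either $\cN\subset\cY$, or $n=4$ and $\cN\subset\cY^\lambda$ for
some $\lambda\ne0$. In the first case one can take $L=L_0$, and in the second
case $L=L_\lambda$, where
\begin{equation}
L_\lambda=L_0+\frac32\rho_{(ab)}\rho^{(ab)}-\frac83\rho_{[ab]}\rho^{[ab]}
-\frac4\lambda\,r^{ab}\tau_{ab}
-\frac1{\lambda^2}\Bigl(2\tau_{ab}\tau^{ab}+\frac18\Pi^2\Bigr)\,. \label{Ll}
\end{equation}
In both cases $(L-E)\,\vol$ is the differential of a globally defined form.
Hence on a closed manifold $\int L\,\vol$ equals the Euler integral
$\int E\,\vol$ for every metric and every connection of the class.

\medskip
{\em Proof}. We first obtain the identities by direct calculation, and then
exclude all other classes by means of (\ref{first})--(\ref{symb}).

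For $\cY$ the statement is known$^{7,8}$ and follows at once from (\ref{curv})
and (\ref{chern}). Consider $\cY^\lambda$, where (i) is clear. Let $D'$,
$\Omega'$ and $r'_{ab}$ be the exterior covariant derivative, the curvature and
the Ricci contraction of the metric connection
$\mathring\omega^{ab}+B^ae^b-B^be^a$. Then $D'e^a=B\wedge e^a$. It follows that
$\Omega'^a{}_b\wedge e^b=dB\wedge e^a$, and so $\Pi(\Omega')=0$. Introduce
\[
Y^a=Y^a{}_b\,e^b=D'A^a+A^aB\,,\qquad
Y_{ab}=y_{ab}+f_{ab}+\tfrac14\vartheta g_{ab}\,,
\]
with $y$ symmetric and traceless and $f$ antisymmetric, and put
\[
p_{ab}=A_aA_b-\tfrac14A^2g_{ab}\,,\qquad
X^{\pm}_{ab}=A_aA_b\pm\tfrac12A^2g_{ab}\,.
\]
For a symmetric tensor $X$ write $\widehat X^{ab}=X^a\wedge e^b+e^a\wedge X^b$,
where $X^a=X^a{}_ce^c$. The Ricci contraction of $\widehat X$ is
$2X+g\,\tr X$.

Denote the last two terms of (\ref{Yl}) by $\sigma^{ab}$ and
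$\lambda\theta^{ab}$. Direct multiplication, with
$\varepsilon_{abcd}\varepsilon^{efgh}=-\delta^{efgh}_{abcd}$, gives
\begin{gather*}
\sigma\wedge\sigma=q\wedge q=\widehat{X^+}\,,\qquad
\theta\wedge\theta=-\widehat{X^-}\,,\\
(\sigma\wedge\theta+\theta\wedge\sigma)^{ab}
=-(A^a\varepsilon^b{}_{cdh}+A^b\varepsilon^a{}_{cdh})A^h\,e^c\wedge e^d\,,\\
D'\sigma^{ab}=Y^a\wedge e^b+Y^b\wedge e^a\,,\qquad
D'\theta^{ab}=-\varepsilon^{ab}{}_{cd}\,e^c\wedge Y^d\,.
\end{gather*}
Therefore
\begin{align*}
R^{[ab]}&=\Omega'^{ab}+\bigl(\widehat{X^+}-\lambda^2\widehat{X^-}\bigr)^{ab}
-\lambda\,\varepsilon^{ab}{}_{cd}\,e^c\wedge Y^d\,,\\
S_{abcd}&=Y_{ac}g_{bd}-Y_{ad}g_{bc}+Y_{bc}g_{ad}-Y_{bd}g_{ac}+g_{ab}f_{cd}\\
&\quad-2\lambda(A_a\varepsilon_{bcdh}+A_b\varepsilon_{acdh})A^h\,.
\end{align*}
The contractions of these expressions are
\begin{gather}
\rho_{ab}=4y_{ab}+3f_{ab}\,,\qquad \tau_{ab}=-8\lambda\,p_{ab}\,,\qquad
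\Pi=12\lambda\,\vartheta\,, \label{rec}\\
r_{ab}A^aA^b=r'_{ab}A^aA^b+6A^4\,, \label{rAA}
\end{gather}
where $A^4=(A^2)^2=\frac43\,p\cdot p$ and a dot denotes full contraction. Thus
for $\lambda\ne0$ the curvature determines both $Y_{ab}$ and $p_{ab}$ linearly.
This is what makes the identity possible.

For a symmetric $X$ one has
$\varepsilon_{abcd}R^{ab}\wedge\widehat X^{cd}=(2R\,\tr X-4r\cdot X)\vol$.
Since $\Omega^{ab}=R^{[ab]}-\widehat{X^+}{}^{ab}$ and
$X^+=p+\frac34A^2g$, this yields
\begin{equation}
L_0(\Omega)=L_0(\cR)+8\,r\cdot p-6RA^2+48A^4\,. \label{LOm}
\end{equation}
The only term here that is not yet a function of the curvature is $RA^2$. We
remove it by Bochner's integration by parts.$^{15}$ Put
$\Theta=\varepsilon_{abcd}A^aY^b\wedge e^c\wedge e^d$ and use
$D'Y^b=\Omega'^b{}_fA^f+Y^b\wedge B+A^b\,dB$. The terms with an explicit $B$
cancel, and $d\Theta=2\Delta\,\vol$, where, by (\ref{rAA}),
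\begin{align*}
\Delta&=\vartheta^2-Y_{ab}Y^{ba}-r'_{ab}A^aA^b\\
&=\tfrac34\vartheta^2-y\cdot y+f\cdot f-r\cdot p-\tfrac14RA^2+6A^4\,.
\end{align*}
Eliminating $RA^2$ from (\ref{LOm}), we get
\[
L_0(\Omega)-24\Delta=L_0(\cR)+24(y\cdot y-f\cdot f)+32\,r\cdot p
-128\,p\cdot p-18\vartheta^2\,.
\]
By (\ref{rec}) the right-hand side is $L_\lambda$. Hence
\begin{equation}
L_\lambda\,\vol=L_0(\Omega)\,\vol-12\,d\Theta\,,
\end{equation}
and (\ref{chern}) completes the proof of sufficiency.

The necessity will be deduced from the following Lemma. A submodule is said to
have shear if $q$ does not vanish identically on it.

\medskip
{\em Lemma}: Let $(\cN,L)$ be an admissible pair and $C=L-L_0$.
\begin{itemize}
\item[(a)] $\cN$ does not contain $S_3$.
\item[(b)] If $\cN$ contains a copy of $V$ with shear, then $n=4$, this copy has
a nonzero axial torsion, and $C$ does not vanish identically on $\cJ$.
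\item[(c)] If $n=4$ and $\cN$ contains a copy of $H_+$ or $H_-$ without shear,
then $C$ vanishes on $\cJ$.
\item[(d)] If $n=4$, then $\cN$ cannot contain both a copy of $H_+$ with shear
and a copy of $H_-$ with shear.
\item[(e)] If $n\ge6$, then $\cN$ contains no copy of $H$ with shear.
\end{itemize}

{\em Proof}. For (a) and (b) we work on the unit sphere, where
$\mathring R^{ab}=e^a\wedge e^b$. There the first term of (\ref{second}) is
$m\,(n-2)!\,(q\wedge q)_{ab}{}^{ab}\,\vol$. The linear form $C'$ is invariant,
so it depends only on the projection of its argument to $\cJ$, and it vanishes
on $\mathring\cR$.

(a) Let $N_{abc}=q_{abc}\in S_3$. This module is invariant under reflections,
so we may average $L$ with its mirror image and assume it to be
$O(n)$-invariant. Then $C'=0$. The tensor $\nabla q$ has three inequivalent
$O(n)$-irreducible parts, with Young diagrams $(4)$, $(3,1)$ and $(2)$, and the
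first part does not enter $Dq$. The invariant quadratic forms in the other two
are spanned by $|Dq|^2$ and $|\mathrm{div}\,q|^2$, whose symbols are, up to
normalization,
\[
|\xi|^2|q|^2-|\xi^cq_{abc}|^2\qquad\mbox{and}\qquad|\xi^cq_{abc}|^2\,.
\]
These symbols are independent, because there are real $q\ne0$ transverse to
$\xi$. So (\ref{symb}) gives $C''(Dq)=0$. Since
$(q\wedge q)_{ab}{}^{ab}=-|q|^2$, equation (\ref{second}) fails for real
$q\ne0$.

(b) A copy of $V$ with shear has the form
\begin{equation}
N^{ab}=w_0Ag^{ab}+b_0(A^ae^b-A^be^a)+s_0(A^ae^b+A^be^a)
+a_0\,\varepsilon^{ab}{}_{cd}\,e^cA^d \label{vec}
\end{equation}
with $s_0=1$, the last term being present only for $n=4$. Take $A=dh$, where
$h$ is the restriction to the sphere of a nonzero linear function. Then
$\nabla_aA_b=-h\,g_{ab}$, so that $DN\in\cJ$.

Suppose that $C$ vanishes on $\cJ$, which is automatic for $n\ge6$. Then
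$C'=0$ and $C''(DN)=0$. Suppose instead that $n=4$ and $a_0=0$. Then parity
gives $\Pi(DN)=\Pi(N\wedge N)=0$. So $DN$ and the projection of $N\wedge N$ to
$\cJ$ are multiples of $\mathring\cR$, and again $C'(N\wedge N)=C''(DN)=0$. In
either case (\ref{second}) contradicts the equality
\[
(q\wedge q)_{ab}{}^{ab}=2(n-1)\,\tr X^+=(n-1)(n+2)|dh|^2\,.
\]
This proves (b).

For (c) and (d) we use the self-dual splitting of the curvature.$^{16}$ Let
$I_i$ and $J_\alpha$ ($i,\alpha=1,2,3$) be mutually commuting self-dual and
anti-self-dual skew matrices with
\[
I_iI_j=-\delta_{ij}+\epsilon_{ijk}I_k\,,\qquad
J_\alpha J_\beta=-\delta_{\alpha\beta}+\epsilon_{\alpha\beta\gamma}J_\gamma\,.
\]
Vectors are identified with 1-forms. A 2-form is evaluated on a skew matrix $I$
by the rule $(x\wedge x')(I)=Ix\cdot x'$. For any 2-forms one then has
\[
\phi\wedge\phi'=\tfrac12\bigl[\phi(I_k)\phi'(I_k)
-\phi(J_\gamma)\phi'(J_\gamma)\bigr]\vol\,.
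\]
Write $\cR=F^kI_k+G^\gamma J_\gamma+S^{k\gamma}I_kJ_\gamma+dw$. Then
$L_0\vol=8(F^k\wedge F^k-G^\gamma\wedge G^\gamma)$.

The spins $(2,0)$ and $(0,2)$ occur in $\cR$ once each, as the symmetric
traceless parts of $F^k(I_l)$ and $G^\gamma(J_\beta)$. The spin $(1,1)$ occurs
four times and the spin $(0,0)$ twice:
\begin{gather*}
\Phi_1^{k\gamma}=F^k(J_\gamma)\,,\qquad \Phi_2^{k\gamma}=G^\gamma(I_k)\,,\qquad
\Lambda_1=F^k(I_k)\,,\qquad\Lambda_2=G^\gamma(J_\gamma)\,,\\
\Phi_3^{k\gamma}=\epsilon_{kjl}S^{j\gamma}(I_l)\,,\qquad
\Phi_4^{k\gamma}=\epsilon_{\gamma\alpha\beta}S^{k\alpha}(J_\beta)\,.
\end{gather*}
A Riemannian curvature tensor consists of arbitrary $(2,0)$ and $(0,2)$ parts,
$\Phi_1=\Phi_2=\mathring\Phi$ and $\Lambda_1=\Lambda_2=\mathring\Lambda$. The
quadratic form $C=C''$ is a sum over the spins and vanishes on these tensors.
Hence it has no $(2,0)$ or $(0,2)$ term, and for some constants
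$z_1,z_2,z_3,\zeta,\zeta'$
\begin{gather}
C'=\mathring\Phi\cdot\bigl[z_1(\Phi_1-\Phi_2)+z_2\Phi_3+z_3\Phi_4\bigr]
+\zeta\mathring\Lambda(\Lambda_1-\Lambda_2)\,, \label{Cprime}\\
C|_{\cJ}=\zeta\Lambda_2(\Lambda_1-\Lambda_2)+\zeta'(\Lambda_1-\Lambda_2)^2\,.
\label{CJ}
\end{gather}

The module $H_+$ consists of the triples of vectors $\psi^i$ with
$I_i\psi^i=0$. Multiplying this relation by $I_j$, one obtains
\begin{equation}
\epsilon_{ijk}I_k\psi^j=\psi^i\,,\qquad
I_j\psi^k-I_k\psi^j=-\epsilon_{jki}\psi^i\,. \label{psi}
\end{equation}
Every copy of $H_+$ has the form
$N=\kappa\,\psi^iI_i+s\,q^{i\alpha}I_iJ_\alpha$ with
$q^{i\alpha}=J_\alpha\psi^i$, where we may take $s=1$, or else $s=0$ and
$\kappa=1$. Its curvature is
\begin{gather*}
F^k=\mathring F^k+\kappa D\psi^k+\kappa^2\epsilon_{kij}\psi^i\wedge\psi^j
+s^2F_q^k\,,\qquad G^\gamma=\mathring G^\gamma+s^2G_q^\gamma\,,\\
S^{k\gamma}=s\,Dq^{k\gamma}+2\kappa s\,\epsilon_{kij}\psi^i\wedge q^{j\gamma}\,,
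\end{gather*}
where $F_q^k=-\epsilon_{kij}q^{i\alpha}\wedge q^{j\alpha}$ and
$G_q^\gamma=-\epsilon_{\gamma\alpha\beta}q^{i\alpha}\wedge q^{i\beta}$. Put
\begin{gather*}
M^{ij}=\psi^i\cdot\psi^j\,,\qquad\mu=M^{ii}\,,\qquad
P^{k\gamma}=\epsilon_{kij}\,J_\gamma\psi^i\cdot\psi^j\,,\\
u^{k\gamma}=J_\gamma e_a\cdot\nabla_a\psi^k\,,\qquad
v^k=e_a\cdot\nabla_a\psi^k\,.
\end{gather*}
The relations (\ref{psi}) give
\[
\epsilon_{kij}\,I_l\psi^i\cdot\psi^j=2M^{kl}-\mu\delta^{kl}\,,\qquad
I_kJ_\gamma\psi^i\cdot\psi^i=P^{k\gamma}\,.
\]
Together with $J_\alpha J_\gamma J_\alpha=J_\gamma$ (summed over $\alpha$) they
yield
\begin{equation}
\begin{aligned}
F_q^k(I_l)&=-3(2M^{kl}-\mu\delta^{kl})\,,& F_q^k(J_\gamma)&=P^{k\gamma}\,,\\
G_q^\gamma(J_\beta)&=-2\mu\,\delta^{\gamma\beta}\,,&
G_q^\gamma(I_k)&=-2P^{k\gamma}\,,
\end{aligned} \label{FG}
\end{equation}
and the following components of $DN$ and $N\wedge N$:
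\begin{equation}
\begin{array}{c|cccccc}
&\Phi_1&\Phi_2&\Phi_3&\Phi_4&\Lambda_1&\Lambda_2\\ \hline
DN&\kappa u&0&su&-2su&0&0\\
N\wedge N&(\kappa^2+s^2)P&-2s^2P&0&-4\kappa sP&(3s^2-\kappa^2)\mu&-6s^2\mu
\end{array} \label{table}
\end{equation}
For a unit vector $\xi_0$ the triple
\begin{equation}
(\psi^1,\psi^2,\psi^3)=(I_1\xi_0,-I_2\xi_0,0) \label{ex}
\end{equation}
has $M=\mathrm{diag}(1,1,0)$ and $P\ne0$. So none of $P$, $\mu$ and the
traceless part of $M$ vanishes identically.

After an integration by parts, $\int\mathring\Phi\cdot u\,\vol$ is the pairing
of $\psi$ with the $H_+$ part of $\nabla\mathring\Phi$. This is a chiral half
of the Cotton tensor, which is nonzero for a generic metric. Hence
(\ref{first}), (\ref{Cprime}) and (\ref{table}) give
\begin{equation}
\kappa z_1+s(z_2-2z_3)=0\,. \label{lin}
\end{equation}

The tensor $\nabla\psi$ has the spins $(2,1)$, $(2,0)$, $(1,1)$ and $(1,0)$,
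once each, the last two being represented by $u$ and $v$. Since $C$ has no
$(2,0)$ term,
\begin{equation}
C(DN)=c_1|(\nabla\psi)_{(2,1)}|^2+c_2\,u\cdot u+c_3\,v\cdot v\,. \label{c123}
\end{equation}
On the triple (\ref{ex}) the symbols of $u\cdot u$ and $v\cdot v$ take the
values $2$ and $0$ for $\xi=\xi_0$, and the values $1$ and $1$ for
$\xi=I_1\xi_0$. So they are independent. Consequently a form (\ref{c123}) with
zero symbol is zero if $c_1=0$, and all such forms with zero symbol make up a
space of dimension at most one.

(c) Let $s=0$ and $\kappa=1$. Then $S^{k\gamma}=0$, so $c_1=0$, and
(\ref{symb}) gives $c_2=c_3=0$. Also $z_1=0$ by (\ref{lin}). Equation
(\ref{second}) reduces to $\zeta\int\mathring\Lambda\mu\,\vol=0$, whence
$\zeta=0$. Now take a constant $\psi$ on a flat torus. The matrix $F^k(I_l)$ is
symmetric, so the curvature consists of a $(2,0)$ part, $\Phi_1=P$ and
$\Lambda_1=-\mu$. Therefore $C=c_2\,P\cdot P+\zeta'\mu^2=\zeta'\mu^2$. But
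$\int C\,\vol=0$ by admissibility and (\ref{chern}). Thus $\zeta'=0$, and
$C|_{\cJ}=0$ by (\ref{CJ}). The case of $H_-$ follows by reflection.

(d) Let $s=1$. The form $Dq^{k\gamma}\wedge Dq^{k\gamma}$ is of the type
(\ref{c123}), because $S^{k\gamma}$ has no $(2,0)$ part, and its symbol is zero.
An integration by parts with
$D^2q^{k\gamma}=2\epsilon_{kij}\mathring F^i\wedge q^{j\gamma}
+2\epsilon_{\gamma\alpha\beta}\mathring G^\alpha\wedge q^{k\beta}$ gives
\[
\int Dq^{k\gamma}\wedge Dq^{k\gamma}
=2\int\bigl(\mathring F^k\wedge F_q^k+\mathring G^\gamma\wedge G_q^\gamma\bigr)\,.
\]
By (\ref{FG}) this is not identically zero. Hence
$C(DN)\vol=\nu\,Dq^{k\gamma}\wedge Dq^{k\gamma}$ for some constant $\nu$.
Now (\ref{second}) becomes the integral of an expression without derivatives of
$\psi$, which must therefore vanish pointwise:
\[
(2\nu+16)\,\mathring F^k\wedge F_q^k+(2\nu-16)\,\mathring G^\gamma\wedge
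G_q^\gamma+C'(N\wedge N)\,\vol=0\,.
\]
The Riemannian curvature at a point is arbitrary. Its $(2,0)$ part enters only
the first term, where it multiplies the traceless part of $M$. So $\nu=-8$.
By (\ref{FG}),
$\mathring G^\gamma\wedge G_q^\gamma=(\mathring\Lambda\mu-\mathring\Phi\cdot P)\vol$.
Equating to zero the coefficients of $\mathring\Phi\cdot P$ and
$\mathring\Lambda\mu$, and adding (\ref{lin}), we obtain
\begin{equation}
\kappa z_1+z_2-2z_3=0\,,\quad(\kappa^2+3)z_1-4\kappa z_3=-32\,,\quad
(9-\kappa^2)\zeta=32\,. \label{plus}
\end{equation}

Suppose that $\cN$ also contains a copy of $H_-$ with shear, with parameter
$\kappa'$. Interchanging $I$ and $J$ replaces $(z_1,z_2,z_3,\zeta)$ by
$(-z_1,z_3,z_2,-\zeta)$, so
\begin{equation}
-\kappa'z_1+z_3-2z_2=0\,,\quad(\kappa'^2+3)z_1+4\kappa'z_2=32\,,\quad
(9-\kappa'^2)\zeta=-32\,. \label{minus}
\end{equation}
The third equations of (\ref{plus}) and (\ref{minus}) give
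$\kappa^2+\kappa'^2=18$. The first equations give
$3z_2=(\kappa-2\kappa')z_1$ and $3z_3=(2\kappa-\kappa')z_1$. The second
equations then become
\[
(9-5\kappa^2+4\kappa\kappa')z_1=-96\,,\qquad
(9-5\kappa'^2+4\kappa\kappa')z_1=96\,.
\]
So $z_1\ne0$, and the sum of these two equations gives $\kappa\kappa'=9$. Hence
$(\kappa-\kappa')^2=0$ and $\kappa^2=9$, which contradicts
$(9-\kappa^2)\zeta=32$. This proves (d).

(e) We lower the dimension by passing to a product manifold, in the spirit of
Gilkey.$^{17}$ A copy of $H$ with shear has the form
$N_{abc}=\kappa h_{abc}+h_{cab}+h_{cba}$. Let $\cM$ be the product of a closed
oriented Riemannian 4-manifold and a sphere $S^{n-4}$ of curvature $t$. Let $h$
be a field on the first factor, extended by zero. It is traceless in $n$
dimensions as well, so $N$ takes values in $\cN$. The curvature is
$\cR_4+t\cR_S$, where $\cR_S$ is the curvature of the unit sphere.

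The integral of $L(\cR_4+t\cR_S)$ over the first factor is independent of $h$
for every $t>0$. So the same is true of the coefficient of $t^{m-2}$. This
coefficient is an $SO(4,\mathbb C)$-invariant quadratic form in $\cR_4$. On
Riemannian tensors it equals the 4-dimensional $L_0$ multiplied by
$\binom m2(n-4)!$. After division by this number we have an admissible pair in
four dimensions whose module contains both $H_+$ and $H_-$ with shear. This
contradicts (d), and the Lemma is proved.

\medskip
Now let a class $\cN\not\subset\cY$ have a Gauss-Bonnet Lagrangian. Its
complexification gives an admissible pair and contains an irreducible submodule
with shear. For $n\ge6$ this is impossible by (a), (b) and (e). So $n=4$.

In the Lorentzian signature complex conjugation interchanges $H_+$ and $H_-$.
Hence (d) excludes each of them with shear, while (a) excludes $S_3$. The shear
is therefore carried by a copy of $V$, and by (b) $C$ does not vanish on $\cJ$.
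Then (c) excludes $H_\pm$ without shear as well. Thus $\cN$ is a sum of copies
(\ref{vec}) of $V$, whose coefficients $(w_0,b_0,s_0,a_0)$ fill a linear
subspace of $\mathbb R^4$. On this subspace $s_0$ is not identically zero, and by
(b) $s_0\ne0$ implies $a_0\ne0$. The projection of the subspace to the
$(s_0,a_0)$ plane is therefore a line $a_0=\lambda s_0$ with $\lambda\ne0$. This
means that $\cN\subset\cY^\lambda$. Q.E.D.

\medskip
Statement (b) with $C=0$ shows that $L_0$ itself is not a Gauss-Bonnet
Lagrangian of $\cY^\lambda$, so the additional terms in (\ref{Ll}) cannot be
omitted. It also shows that $\cY^0$ has no Gauss-Bonnet Lagrangian at all, in
agreement with the poles of (\ref{Ll}).

For $n\ge6$ the proof does not use the signature, and the Theorem holds in any
signature. For $n=4$ the Lorentzian hypothesis is essential. With a positive
definite metric the module $H_+$ with $s=1$, $\kappa=0$ is real, and
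(\ref{table}) gives $3P=\Phi_1-\Phi_2$ and $9\mu=\Lambda_1-\Lambda_2$. By
(\ref{FG}), $\mathring G^\gamma=G^\gamma-G_q^\gamma$ is then a linear function
of $\cR$. Hence
$-2\,\tr(\cR\wedge\cR)-16\,\mathring G^\gamma\wedge\mathring G^\gamma$ defines a
Gauss-Bonnet Lagrangian of this class. We do not classify the 4-dimensional
classes in the other signatures.

\vskip 0.6cm
\par {\large\bf References}
\vskip 0.4cm
\begin{description}
\item 1. R. Bach, {\em Math. Z.} {\bf 9}, 110 (1921).
\item 2. C. Lanczos, {\em Ann. Math.} {\bf 39}, 842 (1938).
\item 3. S.-S. Chern, {\em Ann. Math.} {\bf 45}, 747 (1944); {\bf 46}, 674
(1945).
\item 4. V.N. Tunjak, {\em Izv. Vyssh. Uchebn. Zaved. (Fizika)} No.~9, 74
(1979).
\item 5. H.T. Nieh, {\em J. Math. Phys.} {\bf 21}, 1439 (1980).
\item 6. K. Hayashi and T. Shirafuji, {\em Prog. Theor. Phys.} {\bf 65}, 525
(1981).
\item 7. O.V. Babourova and B.N. Frolov, {\em Gauss-Bonnet type identity in
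Weyl-Cartan space}, arXiv:gr-qc/9609004 (1996).
\item 8. B. Janssen and A. Jim\'enez-Cano, {\em On the topological character of
metric-affine Lovelock Lagrangians in critical dimensions}, arXiv:1907.12100
(2019).
\item 9. D. Iosifidis, {\em Riemann tensor and Gauss-Bonnet density in
metric-affine cosmology}, arXiv:2104.10192 (2021).
\item 10. J.N. Mart\'{\i}nez, Y. Rodr\'{\i}guez and J.F. Rodr\'{\i}guez-Ruiz,
{\em Towards the metric-affine Lovelock's gravity}, arXiv:2612.13608 (2026).
\item 11. J. Beltr\'an Jim\'enez and T.S. Koivisto, arXiv:1402.1846 (2014);
J. Beltr\'an Jim\'enez, L. Heisenberg and T.S. Koivisto, arXiv:1602.07287
(2016).
\item 12. H. Bouzari Nezhad, {\em A principal-symbol obstruction in
metric-affine Gauss-Bonnet gravity}, arXiv:2609.06084 (2026).
\item 13. F.W. Hehl, J.D. McCrea, E.W. Mielke and Y. Ne'eman,
{\em Phys. Reports} {\bf 258}, 1 (1995).
\item 14. H. Weyl, {\em The Classical Groups} (Princeton University Press,
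Princeton, 1946).
\item 15. S. Bochner, {\em Bull. Amer. Math. Soc.} {\bf 52}, 776 (1946).
\item 16. M.F. Atiyah, N.J. Hitchin and I.M. Singer, {\em Proc. R. Soc. Lond.}
{\bf A362}, 425 (1978).
\item 17. P.B. Gilkey, {\em Adv. Math.} {\bf 15}, 334 (1975).
\end{description}
\end{document}
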